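\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[itemize]{leftmargin=\parindent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\filt}{\mathcal{F}}
\newcommand{\filtnz}{\mathcal{F}_{\mathrm{nz}}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tran}{\mathsf{T}}

\title{Updating zigzag persistence with sublinear switches\\ and subquadratic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a zigzag filtration of length $m$, Dey, Hou, and Morozov update the $R=DV$ decomposition that encodes the barcode and its representatives in $O(m)$ time per switch and $O(m^2)$ time per expansion or contraction. We lower these worst-case bounds to $O(m^{0.536})$ and $O(m^{1.536})$, for complexes of any dimension. The same bounds hold for ordinary persistence, where they improve on the linear-time vineyard update. The barcode is kept explicitly. The decomposition is kept implicitly, which is necessary for any improvement. The representative of any bar can be prepared for output in $\Ot(m^{7/4})$ time with high probability.
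\end{abstract}

\section{Introduction}

When a filtration changes slightly, one would like to repair its barcode and representative cycles without starting over. Cohen-Steiner, Edelsbrunner, and Morozov~\cite{CEM06} showed that the $R=DV$ decomposition of an ordinary filtration with $m$ simplices can be repaired in $O(m)$ time after two consecutive simplices are transposed. Inserting or removing a simplex then takes $O(m^2)$ time. For zigzag filtrations there are eight elementary operations: four switches, two expansions, and two contractions. Dey and Hou~\cite{DH24} update the barcode in $O(m)$ time per switch and $O(m^2)$ time per expansion or contraction. Dey, Hou, and Morozov~\cite{DHM26} obtain the same bounds for a decomposition from which zigzag representatives can be extracted~\cite{DHM25}.

To our knowledge, these are the best worst-case bounds for general complexes, even for ordinary filtrations and even if only the barcode is wanted. The methods in~\cite{CGLNR26,GL23,LN21,PP21} save work on many inputs but do not lower them. Faster switches are known for graphs~\cite{DHP23}. The inverse, the rank, and a column basis of a matrix can be maintained in subquadratic time per entry change~\cite{San04,BNS19,BKZ26}. A barcode, however, encodes the ranks of \emph{all} lower-left submatrices, and the time we can spend on a switch is less than that needed to read one column.

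In this paper, we perform a switch in $O(m^{0.536})$ time and an expansion or contraction in $O(m^{1.536})$ time. Both bounds are worst-case, and the maintenance of the barcode is deterministic. The exponents come from fast matrix multiplication. With only the Coppersmith--Winograd bound, they would be $0.627$ and $1.627$.

The bounds of~\cite{DHM26} are optimal if $V$ is stored entry by entry (Appendix~\ref{sec:explicit}), so we store it implicitly. This has a price. Retrieving the columns from which a representative is extracted takes $\Ot(m^{7/4})$ time, whereas in~\cite{DHM26} they are at hand. An expansion or contraction followed by a retrieval is still polynomially faster than before. If retrievals are very frequent, the two methods can be combined so that the total time is within a constant factor of the better one (Remark~\ref{rmk:both}).

Our starting point is that a transposition inspects only one entry, next to the diagonal of a triangular matrix (Section~\ref{sec:moves}). We therefore keep small diagonal blocks up to date, and let larger blocks merely log the column operations that they owe. Postponing operations and applying them together by matrix multiplication is the idea behind dynamic matrix inversion~\cite{San04,BNS19}. The difficulty here is that interleaved row and column transpositions produce a log with no evident structure. But row operations commute with column operations, so a batch can be reordered into two runs. Within a run, the logged operations are local in a suitable order and can be applied quickly (Section~\ref{sec:batch}). Section~\ref{sec:online} turns the batch update into an online one. Section~\ref{sec:extract} retrieves columns by using the sparsity of the boundary matrix.

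\section{Background}\label{sec:back}

\paragraph{Zigzag persistence and representative.}
A \emph{simplex-wise zigzag filtration} is a sequence of simplicial complexes
\[
\filt:\emptyset=K_0\leftrightarrow K_1\leftrightarrow\cdots\leftrightarrow K_m=\emptyset
\]
in which each arrow inserts or deletes one simplex. We take homology over a fixed finite field and measure time on a word RAM; see Appendix~\ref{sec:fields} for other fields. The module $H(\filt)$ is a direct sum of interval modules~\cite{CdS10}, whose intervals form the \emph{barcode}. A \emph{representative} of a bar consists of one cycle for each index in the bar, generating the corresponding summand at that index. All faces of a simplex must be inserted before it, so every simplex has dimension $O(\log m)$. The notation $\Ot$ hides polylogarithmic factors.

\paragraph{Matrix notations.}
We write $A[I,J]$ for a submatrix, $A[\cdot,j]$ for a column, $e_j$ for a unit vector, and $(a,b]$ for $\{a+1,\ldots,b\}$. The \emph{pivot} of a non-zero column is the position of its lowest non-zero entry. A matrix is \emph{unitriangular} if it is upper triangular with ones on the diagonal. For such matrices, restriction to $J\times J$, where $J$ is an interval, commutes with products and inverses. The \emph{cut} $c$ is the gap between positions $c$ and $c+1$, and $S_c$ is the permutation matrix that exchanges these two positions.

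\paragraph{Matrix multiplication.}
Let $\omega(a,b,c)$ be the exponent of multiplying an $N^a\times N^b$ matrix by an $N^b\times N^c$ matrix, and let $\omega=\omega(1,1,1)$. We fix a number $\mu$ with
\begin{equation}\label{eqn:mu}
\omega(1,\mu,\mu)\le 3\mu,\qquad \omega\le \tfrac74+\mu,\qquad \tfrac12\le\mu\le\tfrac34 .
\end{equation}
Over every field, $\omega\le 9/4$ and $\omega(1,\mu,\mu)\le(2+\mu)^2/4$; see~\cite[Theorems 1.1 and 1.2]{ABZ26}, which extend~\cite{OAI26,Uzn26}. Hence we may take
\[
\mu=4-2\sqrt3=0.5358\ldots
\]
These recent results affect only the value of $\mu$. Since $\omega(1,\mu,\mu)\le1-\mu+\mu\omega$, the classical bound $\omega<2.376$~\cite{CW90} already allows $\mu=0.626$.

\subsection{Update operations}

The eight operations of~\cite{DH24,DHM26} are the following. Each is allowed only if its result is again a filtration.
\begin{itemize}
\item A \emph{forward} (resp.\ \emph{backward}) \emph{switch} exchanges two consecutive insertions (resp.\ deletions).
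\item An \emph{outward} or \emph{inward switch} exchanges an insertion with an adjacent deletion of another simplex.
\item An \emph{inward expansion} replaces $K_i$ by $K_i\hookrightarrow K_i\cup\{\sigma\}\hookleftarrow K_i$. An \emph{inward contraction} undoes this.
\item An \emph{outward expansion} replaces $K_i$ by $K_i\hookleftarrow K_i\setminus\{\sigma\}\hookrightarrow K_i$. An \emph{outward contraction} undoes this.
\end{itemize}

\subsection{Conversion to non-zigzag filtration}

Following~\cite{DH22}, regard each lifetime of a simplex in $\filt$ as a separate \emph{base cell}. Its facets are the copies of the facets of the simplex that are present during that lifetime. The ordinary filtration $\filtnz$ has $m+1$ cells. It lists a new vertex $o$, then the base cells in order of insertion, and then their cones $\hat\tau=o\cdot\tau$ in reverse order of deletion.

Let $D$ be the boundary matrix of $\filtnz$. It has $O(\log m)$ non-zero entries per column. A decomposition $R=DV$ is \emph{reduced} if $V$ is unitriangular and the non-zero columns of $R$ have distinct pivots. The cell $\tau$ is then \emph{paired} with the pivot of $R[\cdot,\tau]$. The pairs do not depend on the decomposition~\cite{CEM06}. They correspond bijectively to the bars of $\filt$, and a pair is converted to its bar in constant time~\cite{DH22}. We store the barcode as this set of pairs.

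\begin{theorem}[\cite{DHM25}; see {\cite[Theorem 1]{DHM26}}]\label{thm:apex}
Let $R=DV$ be reduced, and let the pair $(\sigma,\tau)$ correspond to a bar of $\filt$. From $R[\cdot,\tau]$ and $V[\cdot,\tau]$, one can compute an \emph{apex representative} of the bar in $\Ot(m)$ time. From it, the zigzag representative is obtained in $O(\log m+C)$ time, where $C$ is the output size.
\end{theorem}

\section{Reduction to three matrix moves}\label{sec:moves}

Let $n$ be a power of two with $2(m+1)\le n<4(m+1)$, and let $N=2n$. These numbers stay fixed until Section~\ref{sec:extract}, where we renew them before $m$ can change by a constant factor. We assume that $N$ is larger than a suitable constant, since otherwise we can recompute everything after each operation.

Pad $D$ to size $n\times n$ with zero rows and columns at the end. Its rows and columns then carry $n$ \emph{labels}, each of which is either a cell or \emph{spare}. We maintain the invertible matrix
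\[
A=\begin{pmatrix}\Sigma&0\\ D&\Sigma'\end{pmatrix},
\]
where $\Sigma,\Sigma'$ are permutation matrices, initially identities. The \emph{auxiliary row} of a label $\tau$ is the row of $(\Sigma\ \,0)$ that has its $1$ in the column of $\tau$.

A \emph{Bruhat decomposition} of $A$ is an identity
\[
AV=UP,
\]
where $U,V$ are unitriangular and $P$ has exactly one non-zero entry in each row and column. Equivalently, $V$ is unitriangular and the columns of $AV$ have distinct pivots. If $P[i,j]\ne0$, we call column $i$ of $U$ and column $j$ of $V$ \emph{partners}. For $j\le n$, the lower half of $(AV)[\cdot,j]$ is $D$ times the upper half of $V[\cdot,j]$. This gives:

\begin{observation}\label{obs:block}
The leading $(m+1)\times(m+1)$ block of $V$ gives a reduced decomposition for $\filtnz$. Its pairs are the positions $(i,j)$ with $j\le n$ and $P[n+i,j]\ne0$.
\end{observation}

\subsection{Changes on the boundary matrix}

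We change $A$ by three kinds of \emph{moves}, each with a \emph{weight}:
\begin{itemize}
\item a \emph{column swap} $A\leftarrow AS_c$, of weight $1$;
\item a \emph{row swap} $A\leftarrow S_cA$, of weight $1$;
\item a \emph{top addition} $A\leftarrow(I+e_1f^\tran)A$ with $f_1=0$, of weight $N$.
\end{itemize}
To add a vector $(f_\tau)_\tau$ to a row of $D$, we swap that row to the top of $A$, add to it the auxiliary rows with coefficients $f_\tau$, and swap it back. The total weight is at most $3N$.

Only special vectors will be added. The \emph{type} of a cell is its underlying simplex, which contains $o$ if the cell is a cone. Orient all types by a fixed order of the vertices. Let $\iota(\rho,\tau)$ be the coefficient of the simplex $\rho$ in the boundary of the type of $\tau$, and let it be $0$ if $\tau$ is spare. A \emph{segment} is a vector that equals $\iota(\rho,\cdot)$, for some $\rho$, on an interval of columns of $D$ and is zero elsewhere.

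\begin{proposition}\label{prop:reduce}
An outward or inward switch needs no move. A forward or backward switch needs two swaps. An expansion or contraction changes the types of two labels and needs moves of total weight between $N$ and $O(N\log N)$, which can be listed in $\Ot(N)$ time. Every vector added to a row of $D$ is a multiple of a unit vector or of a segment.
\end{proposition}

\begin{proof}
The changes to $\filtnz$ are those identified in~\cite{DHM26}. An outward or inward switch does not change it. A forward or backward switch transposes two consecutive cells.

For an expansion, we first swap the rows and columns of two spare labels into place and give them their types. In an inward expansion, it remains to fill in the $O(\log N)$ entries of the two new columns, which we do one at a time.

An outward expansion splits a cell $\sigma_0$ of type $\sigma$ into an earlier cell $\sigma_1$ and a later cell $\sigma_2$. The cells $\sigma_1$ and $\hat\sigma_2$ inherit the labels of $\sigma_0$ and $\hat\sigma_0$, while $\sigma_2$ and $\hat\sigma_1$ are new. The base cells inserted during the lifetime of $\sigma_2$ form an interval of columns. On this interval, the entries $\iota(\sigma,\cdot)$ pass from row $\sigma_1$ to row $\sigma_2$. The cones of the cells deleted during the lifetime of $\sigma_1$ also form an interval. On it, the entries $\iota(o\cdot\sigma,\cdot)$ pass from row $\hat\sigma_2$ to row $\hat\sigma_1$. This takes four additions of segments, with signs. The remaining changes are $O(\log N)$ entries in the columns $\sigma_2,\hat\sigma_1,\hat\sigma_2$.

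Contractions reverse these steps. All the positions involved are found by scanning $\filt$.
\end{proof}

\subsection{Effect of one move}

The next proposition is the transposition rule of~\cite{CEM06}, written for a Bruhat decomposition.

\begin{proposition}\label{prop:swap}
Let $AV=UP$, $\alpha=V[c,c+1]$, $P[i,c]=p\neq0$, and $P[j,c+1]=q\neq0$. A Bruhat decomposition of $AS_c$ is given by $V'=S_cVG$, $U'=UH$, and $P'$, where $G$ is the identity outside the positions $c,c+1$, and $P'$ agrees with $P$ outside the columns $c,c+1$. The block of $G$, the matrix $H$, and the non-zero entries of these two columns are as follows.
\begin{itemize}
\item Case 1, $\alpha=0$ or $i<j$:\quad
$G=\left(\begin{smallmatrix}-\alpha&1\\1&0\end{smallmatrix}\right)$,\quad $H=I-\frac{\alpha p}{q}e_ie_j^\tran$,\quad $P'[j,c]=q$,\quad $P'[i,c+1]=p$.
\item Case 2, $\alpha\ne0$ and $i>j$:\quad
$G=\left(\begin{smallmatrix}-\alpha&0\\1&1/\alpha\end{smallmatrix}\right)$,\quad $H=I-\frac{q}{\alpha p}e_je_i^\tran$,\quad $P'[i,c]=-\alpha p$,\quad $P'[j,c+1]=q/\alpha$.
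\end{itemize}
\end{proposition}

\begin{proof}
The matrix $S_cV$ is unitriangular except for the diagonal block $\left(\begin{smallmatrix}0&1\\1&\alpha\end{smallmatrix}\right)$, and either $G$ makes this block unitriangular. The matrix $H$ is unitriangular in both cases. Finally, $(AS_c)V'=UPG$. Column $c$ of $UPG$ is $qU[\cdot,j]-\alpha pU[\cdot,i]$. Column $c+1$ is $pU[\cdot,i]$ in Case 1 and $(q/\alpha)U[\cdot,j]$ in Case 2. These are the corresponding columns of $U'P'$. The other columns are unaffected.
\end{proof}

In a column swap, we call $V$ \emph{active} and $U$ \emph{passive}. Thus the passive matrix undergoes one addition between two columns whose partners are adjacent. The two partners are exchanged in Case 1 and kept in Case 2.

Since $A^{-1}U=VP^{-1}$, and a row swap of $A$ is a column swap of $A^{-1}$, the same rule handles a row swap, with $U$ active and $V$ passive. A top addition leaves $V$ and $P$ unchanged. Because $Ue_1=e_1$, it replaces $U$ by the unitriangular matrix
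\begin{equation}\label{eqn:top}
(I+e_1f^\tran)U=U(I+e_1y^\tran),\qquad y^\tran=f^\tran U.
\end{equation}

\section{Update for a batch of moves}\label{sec:batch}

Fix $\eps>0$ and a power of two $k=\Theta(N^\mu)$. By~\eqref{eqn:mu}, $k^2=\Omega(N)$, and an $N\times k$ matrix can be multiplied by a $k\times k$ matrix in $O(k^3N^\eps)$ time. We call this a \emph{tile product}. Our aim is to spend $\Ot(kN^\eps)$ time per unit of weight.

A \emph{run} is a sequence of moves, known in advance, that consists either of column swaps only, or of row swaps and top additions only. The same matrix is active throughout a run. In this section we start from an explicit decomposition and process at most $h$ runs, of total weight at most $4Nk$. Here $h=2\lceil2/\eps\rceil+2$ is a constant. The \emph{depth} of a state of the data structure is the number of runs that led to it.

Let $U^0$ be the initial $U$. We give the rows of $A$ names that follow them through swaps, and index the rows of $U^0$ and the entries of $f$ by these names. We assume that each top addition comes with its \emph{hint}
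\[
z^\tran=\textstyle\sum_\lambda f_\lambda\, U^0[\lambda,\cdot].
\]
Hints are computed in Section~\ref{sec:hints}.

We keep the memory in a balanced search tree with path copying~\cite{DSST89}. At the cost of a factor $O(\log N)$, every old state can then still be read, or used as the start of another computation.

\subsection{Multiplying by local factors}

A \emph{local factor} of \emph{size} $\ell$ is an invertible matrix $I+YZ^\tran$, where $Y$ and $Z$ have at most two columns and are supported on a common interval of $\ell$ positions. It can be applied to a vector in $O(\ell)$ time. Its inverse and transpose are local factors of the same size.

The proof below uses a recursive splitting into a block-diagonal part and a low-rank part, as is usual for quasiseparable matrices~\cite{PS18}.

\begin{proposition}\label{prop:product}
Let $k\le w\le N$, let $M$ have $w$ columns and at most $N$ rows, and let $H_1,\ldots,H_t$ be local factors of total size $L$. Then $MH_1\cdots H_t$ can be computed in $\Ot((L+wk)kN^\eps)$ time.
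\end{proposition}

\begin{proof}
If $w\le3k$, we multiply out the factors in $O(Lk+k^2)$ time and use $O(1)$ tile products.

Otherwise, divide the sequence greedily into at most $1+L/(wk)$ consecutive chunks, each of total size at most $2wk$, and apply the chunks in turn. Let $Q=H_1\cdots H_r$ be one chunk. A factor of size $\ell$ straddles $\ell-1$ cuts. Hence some cut $c$ with $w/3\le c\le 2w/3$ is straddled by only $O(k)$ factors. Put $H_i^\circ=I$ if $H_i$ straddles $c$, and $H_i^\circ=H_i$ otherwise. Then $Q^\circ=H_1^\circ\cdots H_r^\circ$ is block diagonal with respect to $c$, and
\[
Q-Q^\circ=\sum_{i=1}^r H_1\cdots H_{i-1}\,(H_i-H_i^\circ)\,H_{i+1}^\circ\cdots H_r^\circ .
\]
Only $O(k)$ terms are non-zero, and each has rank at most two. So $Q-Q^\circ=YZ^\tran$, where $Y$ and $Z$ have $O(k)$ columns. Each column is found by one pass over the chunk, in $O(wk)$ time. We compute $(MY)Z^\tran$ with $O(w/k)$ tile products, and $MQ^\circ$ with one recursive call on each side of $c$.

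Apart from its recursive calls, a call thus costs $O((L+wk)kN^\eps)$. The sizes passed to its recursive calls sum to at most $L$, and their widths sum to at most $w+L/k$. So over all calls at level $d$ of the recursion, the sizes sum to at most $L$ and the widths to at most $w+dL/k$. There are $O(\log w)$ levels.
\end{proof}

\subsection{Windows}

Let $X$ be either $U$ or $V$; each has its own copy of the following structure. For each \emph{scale} $w=k,2k,4k,\ldots,N$ and each dyadic interval $(iw,(i+1)w]\subseteq(0,N]$, we have a \emph{window}
\[
W=((i-1)w,(i+2)w]\cap(0,N].
\]
The windows inherit the binary tree structure of the dyadic intervals. The \emph{root} has scale $N$, and the \emph{leaves} have scale $k$.

Each window has a \emph{core} $J=(a,b]\subseteq W$, initially all of $W$. The cuts $a$ and $b$ are its \emph{ends}. In each run, an end moves inward by less than $\delta=\lfloor w/(4h)\rfloor$, and an end at $0$ or $N$ does not move. So the core always contains every position within distance $3w/4$ of the dyadic interval. Consequently:

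\begin{observation}\label{obs:cores}
The core of the root is $(0,N]$. The core of the parent of $W$ contains $W$ and the positions adjacent to $W$. Any two adjacent positions lie in the core of some leaf.
\end{observation}

A window stores a permutation matrix $\Pi$, an explicit matrix $M$, and a list of factors called its \emph{log}. Windows other than leaves also store $M^{-1}$. Let $Q$ be the product of the log. We maintain the invariant
\begin{equation}\label{eqn:inv}
X_W:=\Pi MQ\ \text{ is a unitriangular matrix on $W\times W$, and }\ X_W[J,J]=X[J,J].
\end{equation}
It follows that $X_W^{-1}[J,J]=X^{-1}[J,J]$. Initially $\Pi=I$, $M=X[W,W]$, and the log is empty. Given $X$ and $X^{-1}$, all windows are initialized in $O(N^2)$ time.

A log entry is either a local factor or a passive addition $H$ from Proposition~\ref{prop:swap}, to which we assign size $2$. To \emph{flush} a window is to replace $M$ by $MQ$ and $M^{-1}$ by $Q^{-1}M^{-1}$, and to empty the log. We use the following rules.
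\begin{itemize}
\item A leaf applies each factor to $M$ at once, in $O(k)$ time per unit of size.
\item The root is not flushed.
\item Any other window is flushed as soon as the entries in its log \emph{from the current run} have total size at least $wk$.
\end{itemize}
There are at most $h$ runs, and the root will receive size $O(1)$ per unit of weight. So every log has total size $O(wk)$. By passing a row of $M$ or a column of $M^{-1}$ through the log, we get:

\begin{observation}\label{obs:query}
A window of scale $w$ yields any row of $X[J,J]$, or any column of $X^{-1}[J,J]$, in $\Ot(wk)$ time. A leaf yields any entry of $X[J,J]$ in $\Ot(1)$ time.
\end{observation}

The next proposition is the reason for working with few runs.

\begin{proposition}\label{prop:flush}
A window of scale $w$, including the root, can be flushed in $\Ot(wk^2N^\eps)$ time.
\end{proposition}

\begin{proof}
Split the log by runs into at most $h$ pieces. A piece from a run in which $X$ is active consists of local factors, so Proposition~\ref{prop:product} applies.

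Now consider a piece $H_1,\ldots,H_t$ from a run in which $X$ is passive. Step II below logs a passive addition exactly when both of its columns lie in $J$, even if its coefficient is zero. Order the columns in $J$ by the positions of their partners. A swap at cut $c$ affects only the two columns with partners $c$ and $c+1$. If at most one of them is in $J$, the order on $J$ does not change. If both are in $J$, they are consecutive in this order and are at most exchanged.

Let $\Theta_i$ be the permutation matrix whose columns list $J$ in this order after $H_i$, followed by $W\setminus J$. Let $\Theta_0$ do the same just before $H_1$. Then
\[
H_1\cdots H_t=\Theta_0\,(\Theta_0^{-1}H_1\Theta_1)\cdots(\Theta_{t-1}^{-1}H_t\Theta_t)\,\Theta_t^{-1},
\]
and each bracket is a local factor of size $2$. To find the brackets, we store with the piece its core and a pointer to the version of $P$ at its start, and with each entry the case of Proposition~\ref{prop:swap} that produced it. So Proposition~\ref{prop:product} applies again. The two outer permutations cost $O(w^2)=O(wk^2)$.

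The product $Q^{-1}M^{-1}$ is computed in the same way after transposing.
\end{proof}

\subsection{Update for a run}

A swap at an end of a core brings in a row and a column that the window has not seen. The missing data are exactly of the kind that Observation~\ref{obs:query} provides.

\begin{proposition}\label{prop:ends}
Let $X$ be active, let $X'=S_cXG$ as in Proposition~\ref{prop:swap}, and let $J=(a,b]$.
\begin{itemize}
\item If $c=a$, put $J^\circ=J\setminus\{a+1\}$ and $y^\tran=X[a,J^\circ]-X[a+1,J^\circ]$. Then $X'[J,J]=X[J,J](I+e_{a+1}y^\tran)$.
\item If $c=b$, put $J^\circ=J\setminus\{b\}$ and $x=X^{-1}[J^\circ,b]-X^{-1}[J^\circ,b+1]$. Then $X'[J,J]=X[J,J](I+xe_b^\tran)$.
\end{itemize}
Here $x$ and $y$ are extended by zeros.
\end{proposition}

\begin{proof}
In both cases, $X$ and $X'$ are unitriangular and agree on $J^\circ\times J^\circ$.

If $c=a$, then $X'[a+1,J^\circ]=X[a,J^\circ]$. The claim follows because $X[J,J]e_{a+1}=e_{a+1}$.

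If $c=b$, then $X'[J^\circ,b]=X[J^\circ,b+1]-\alpha X[J^\circ,b]$ for either choice of $G$. Also $X^{-1}[b,b+1]=-\alpha$. Reading $XX^{-1}=I$ in the rows $J^\circ$ and the columns $b$ and $b+1$ gives
\begin{align*}
X[J^\circ,J^\circ]\,X^{-1}[J^\circ,b]&=-X[J^\circ,b],\\
X[J^\circ,J^\circ]\,X^{-1}[J^\circ,b+1]&=\alpha X[J^\circ,b]-X[J^\circ,b+1]=-X'[J^\circ,b].
\end{align*}
Subtracting yields $X[J^\circ,J^\circ]\,x=X'[J^\circ,b]-X[J^\circ,b]$, as required.
\end{proof}

A run is processed in two steps.

\paragraph{Step I.}
We move the ends of the cores of the active matrix to cuts that the run seldom uses. An end at which the run has no swap stays in place. Any other end moves to a cut with the fewest swaps among the $\delta$ cuts that start at this end and go inward. Shrinking a core preserves~\eqref{eqn:inv}.

Let $n_W$ be the number of swaps in the run that involve a position of $W$. After this step, each end is the cut of at most $n_W/\delta=O(n_W/w)$ swaps. Only windows with $n_W>0$ need to be visited. Once the swaps are sorted by cut, such a window takes $\Ot(n_W)$ time, because the search can stop at the first unused cut.

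\paragraph{Step II.}
We process the moves in order. For a swap at cut $c$, we read $\alpha$ from a leaf and obtain $G$, $H$, and $P'$ from Proposition~\ref{prop:swap}. The windows change as follows.
\begin{itemize}
\item Active matrix, $c$ is an end of $J$: append the factor from Proposition~\ref{prop:ends}. Its vector is obtained from the parent, by Observations~\ref{obs:cores} and~\ref{obs:query}. All these vectors are computed before any window is changed for this swap.
\item Active matrix, $c,c+1\in J$: replace $\Pi$ by $S_c\Pi$ and append $G$.
\item Passive matrix, both columns of $H$ in $J$: append $H$.
\end{itemize}
In all other windows, $X[J,J]$ does not change. For the passive matrix, this is because a column to the left of $J$ is zero in the rows $J$.

For a top addition, the root of $U$ gives $U=\Pi U^0Q$, where $\Pi$ records the row swaps so far. Hence the vector in~\eqref{eqn:top} is $y^\tran=z^\tran Q$, where $z$ is the hint. We append $I+e_1y[J]^\tran$ to every window of $U$ whose core $J$ contains position $1$.

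Each of these rules keeps $X_W$ unitriangular and has the right effect on $J\times J$. So~\eqref{eqn:inv} is preserved.

\begin{theorem}\label{thm:batch}
Suppose we are given a state of depth $d\le h-2$ and a batch of moves, with hints, of weight $L$. Suppose also that the total weight since depth $0$, including the batch, is at most $4Nk$. Then a state of depth $d+2$ for the resulting matrix can be computed in $\Ot(LkN^\eps)$ time. Moreover, any state can be turned into explicit $U,V,U^{-1},V^{-1}$, and into a state of depth $0$ for the same decomposition, in $\Ot(Nk^2N^\eps)$ time.
\end{theorem}

\begin{proof}
Column swaps multiply $A$ on the right, and the other moves multiply it on the left. So we may perform the column swaps as one run and the other moves as a second run. This changes neither the resulting matrix nor the hints.

A position lies in $O(1)$ windows of each scale. Hence $\sum_Wn_W=O(L\log N)$, and the appended factors $G$ and $H$ have total size $O(L\log N)$. A window $W$ sees $O(n_W/w)$ swaps at its ends. Each takes $\Ot(wk)$ time in the parent and appends size $O(w)$. Together they take $\Ot(n_Wk)$ time and append size $O(n_W)$. A top addition takes $\Ot(Nk)$ time and appends size $O(N)$ over all windows.

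The total appended size is therefore $\Ot(L)$. A leaf spends $\Ot(k)$ time per unit of size. A flush at scale $w$ removes size at least $wk$ that was appended in the current run. By Proposition~\ref{prop:flush}, it costs $\Ot(kN^\eps)$ per unit of that size. This proves the first claim.

For the second claim, flush the two roots and initialize all windows again.
\end{proof}

\section{Online update}\label{sec:online}

The moves now arrive one at a time, as produced by Proposition~\ref{prop:reduce}. We first handle total weight at most $4Nk$, starting from depth $0$, and then remove this limit.

\subsection{Computing the hints}\label{sec:hints}

A segment can have $\Theta(N)$ non-zero entries, so summing its hint directly could take quadratic time. This is how the adjacency change of the outward operations appears in our setting. We use partial sums that are allowed to be slightly out of date.

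\begin{proposition}\label{prop:hints}
After $\Ot(N^2)$ preprocessing, the hints for moves of total weight at most $4Nk$ can be computed online in worst-case time $\Ot(k)$ per unit of weight.
\end{proposition}

\begin{proof}
Let $g_\tau$ be the row of $U^0$ named by the auxiliary row of $\tau$. The hint of a unit vector is one $g_\tau$, so we need only consider segments. Let $\iota_0$ be the initial $\iota$. For a set $E$ of labels, put
\[
s(\rho,E)=\sum_{\tau\in E}\iota_0(\rho,\tau)\,g_\tau .
\]
Divide the initial column order of $D$ into blocks $B_1,\ldots,B_{n/k}$ of $k$ labels, and store all $s(\rho,B_i)$ that have a non-zero term. A label contributes to $O(\log N)$ of them, so this takes $\Ot(N^2)$ time.

For each $0\le i\le n/k$, we keep a set $E_i$, initially $B_1\cup\cdots\cup B_i$. We also keep a table, initially empty, of the corrections $s(\rho,E_i)-s(\rho,B_1\cup\cdots\cup B_i)$. Charge a column swap at cut $c$ to $i=\lfloor c/k\rfloor$. After every $k^2$ swaps charged to $i$, we start a \emph{refresh}, which replaces $E_i$ by the first $ik$ labels at that moment and adjusts the table. The refresh works on a new version of the table and is spread over the next $k^2$ swaps charged to $i$.

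We claim that during a period with at most $2k^2$ swaps charged to $i$, the set of the first $ik$ labels changes by $O(k)$ elements. For $i=0$ and $i=n/k$ it does not change. Otherwise, some cut $c\in[ik,ik+k)$ is used at most $2k$ times in the period. So the set of the first $c$ labels changes by $O(k)$ elements, and it always differs from the set of the first $ik$ labels by fewer than $k$. This proves the claim.

Hence a refresh adds or subtracts $\Ot(k)$ rows. This takes $\Ot(Nk)$ time, or $\Ot(N/k)=\Ot(k)$ per swap. The claim also shows that the set $E_i$ in use always differs from the first $ik$ labels by $O(k)$ elements.

Now consider the segment of $\rho$ on the columns $(j,j']$, and let $i=\lfloor j/k\rfloor$ and $i'=\lfloor j'/k\rfloor$. The vector $s(\rho,E_{i'})-s(\rho,E_i)$ is a combination of $O(N/k)$ stored vectors. Its coefficient of $g_\tau$ agrees with that of the hint, except at $O(k)$ labels accounted for by the two ends of the interval, and at labels whose type has changed. There are $O(k)$ of the latter, because each expansion or contraction has weight at least $N$. We find the exceptional labels by a scan and correct for them one at a time. The total time is $\Ot(Nk)$, and the top addition has weight $N$.
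\end{proof}

\subsection{From batches to single moves}

We use the following form of global rebuilding~\cite{Ove83} three times.

\paragraph{Handover.}
Suppose that a copy of a data structure can be built from a snapshot in time $T$, and then processes its input in time $t$ per unit of weight. Divide the input into \emph{stages} of weight at least $L$. During each stage, one copy is in service. Meanwhile, its successor is built from the snapshot at the start of the stage and is then fed the input of the stage. Give the successor time $t+T/L$ per unit of weight. Its backlog is at most $T$ at first. With each unit of weight, the backlog either decreases by at least $T/L$ or vanishes. So the successor can enter service at the end of the stage. The worst-case cost is $O(t+T/L)$ per unit of weight, and each copy sees at most two stages.

\medskip
The next proof follows a known scheme for converting batch updates into worst-case updates; see, e.g., the expander pruning in~\cite{NSW17}.

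\begin{proposition}\label{prop:online}
Starting from depth $0$, moves of total weight at most $4Nk$ can be processed online in worst-case time $\Ot(kN^{2\eps})$ per unit of weight, so that a state for the current matrix is available after each move.
\end{proposition}

\begin{proof}
We attach to each top addition its hint on arrival, by Proposition~\ref{prop:hints}. Let $\theta=\Ot(kN^\eps)$ be the cost per unit of weight in Theorem~\ref{thm:batch}, and let $\beta=\lceil N^\eps\rceil$. We define procedures $\mathcal P_g$ by induction. Started on a state $\mathcal S$ of depth $d$, the procedure $\mathcal P_g$ handles total weight at most $\beta^g$, in time $t_g$ per unit, and uses states of depth at most $d+2g+2$. The procedure $\mathcal P_0$ applies Theorem~\ref{thm:batch} once, so $t_0=\theta$.

The procedure $\mathcal P_{g+1}$ keeps a copy of $\mathcal P_g$ in service, the first one being started on $\mathcal S$. To build a new copy, it applies all moves received so far to $\mathcal S$ as a single batch and starts $\mathcal P_g$ on the result. This takes time $T=O(\theta\beta^{g+1})$.

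A move of weight $\ell>\beta^g/4$ can pay for this at once, since $T=O(\beta\theta\ell)$. After such a move we put the new copy in service, discard the others, and begin a new stage. The remaining moves are grouped into stages of weight between $\beta^g/4$ and $\beta^g/2$, and we use a handover. No copy sees weight more than $\beta^g$, and $t_{g+1}=O(t_g+\beta\theta)$.

Take $g=\lceil2/\eps\rceil$. Then $\beta^g\ge N^2\ge4Nk$, all depths are at most $h$, and $t_g=O(\beta\theta)$.
\end{proof}

\begin{theorem}\label{thm:online}
Given an explicit Bruhat decomposition $A_0V_0=U_0P_0$ together with $U_0^{-1}$ and $V_0^{-1}$, and after $\Ot(N^2)$ preprocessing, the moves of Proposition~\ref{prop:reduce} can be processed online in worst-case time $\Ot(kN^{2\eps})$ per unit of weight. After total weight $L$, the current $P$ is stored explicitly, and
\begin{equation}\label{eqn:chain}
V=\Pi V_0Q,
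\end{equation}
where $\Pi$ is a known permutation and $Q$ is the product of a stored list of factors of total size $O(L)$.
\end{theorem}

\begin{proof}
Use a handover between copies of the structure in Proposition~\ref{prop:online}. A stage consists of whole zigzag operations and has weight between $Nk$ and $2Nk$. A successor is built by turning the current state into one of depth $0$ and preprocessing for the hints. By Theorem~\ref{thm:batch} and Proposition~\ref{prop:hints}, this takes time $T=\Ot(Nk^2N^\eps)$, which is $\Ot(kN^\eps)$ per unit of weight.

Before flushing the root of $V$ for a successor, we save its log and its permutation. The saved logs, followed by the current root log, cover each move once. Composing~\eqref{eqn:inv} for these roots gives~\eqref{eqn:chain}.
\end{proof}

\section{Extracting representatives}\label{sec:extract}

By~\eqref{eqn:chain}, a column of $V$ is a permutation of $V_0x$, where $x=Qe_j$ may be dense. To compute this in subquadratic time, we choose a $V_0$ whose columns solve sparse linear systems. We use the following consequence of the work of Eberly, Giesbrecht, Giorgi, Storjohann, and Villard.

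\begin{proposition}[\cite{EGGSV07}]\label{prop:solve}
Let $B$ be an $r\times r$ matrix, $r\le N$, with $\Ot(N)$ non-zero entries and non-zero leading principal minors. Let $s=\Theta(\sqrt N)$ divide $r$. For every constant $c$, there is a randomized preprocessing that takes $\Ot(N^2)$ time and succeeds with probability at least $1-N^{-c}$. If it succeeds, $B^{-1}x$ can be computed for every $x$ in $\Ot(N^{3/2})$ time.
\end{proposition}

\begin{proof}
We recall the construction of~\cite[Sections 2--4]{EGGSV07} in order to count its cost. Let $d=r/s$, and let $u$ be a stack of $d$ identity matrices of order $s$. Let $\Lambda$ be diagonal, with one random non-zero scalar repeated on each block of $s$ positions. The scalars come from an extension field of size $N^{O(1)}$. Put $\bar B=\Lambda B\Lambda$ and
\[
\mathcal K=[\,u,\bar Bu,\ldots,\bar B^{d-1}u\,],\qquad
\mathcal K'=[\,u,\bar B^\tran u,\ldots,(\bar B^\tran)^{d-1}u\,]^\tran .
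\]
By~\cite[Theorem 2.1]{EGGSV07}, both determinants are non-zero polynomials in the scalars. Their degrees are $O(N^2)$, so for a large enough extension both matrices are invertible with the required probability. Then $B^{-1}=\Lambda\mathcal K\mathcal H^{-1}\mathcal K'\Lambda$, where $\mathcal H=\mathcal K'\bar B\mathcal K$ is block Hankel.

The blocks of $\mathcal H$ take $O(sd)$ sparse matrix-vector products. The off-diagonal inverse formula~\cite[Appendix]{EGGSV07} expresses $\mathcal H^{-1}$ through a constant number of block Toeplitz and block Hankel matrices, and is computed in $\Ot(s^3d)=\Ot(N^2)$ time. With fast polynomial multiplication, it is applied to a vector in $\Ot(s^2d)$ time. Applying $\mathcal K$ or $\mathcal K'$ takes $O(d)$ sparse products. Both costs are $\Ot(N^{3/2})$.
\end{proof}

\begin{proposition}\label{prop:apply}
Let $A_0$ be an invertible $N\times N$ matrix with $\Ot(N)$ non-zero entries. In $O(N^{\max(\omega,9/4)+\eps})$ time, one can compute a Bruhat decomposition $A_0V_0=U_0P_0$, the inverses of $U_0$ and $V_0$, and a structure that returns $V_0x$ for any $x$. The decomposition and the answers are deterministic. With high probability, every answer takes $\Ot(N^{7/4})$ time.
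\end{proposition}

\begin{proof}
Compute some Bruhat decomposition $A_0V=UP$ in $O(N^{\omega+\eps})$ time~\cite{DPS17}, and let $\pi(j)$ be the pivot of $(A_0V)[\cdot,j]$. Let $\bar A$ be the matrix whose $j$-th row is row $\pi(j)$ of $A_0$.

Consider the entries of $(A_0V)[\cdot,j]$ in the rows $\pi(i)$ with $i<j$. Those below $\pi(j)$ are zero. The others can be cleared, from the bottom up, by adding multiples of the columns $i$; this is the exhaustive reduction, cf.~\cite{MS25}. It preserves the pivots and turns $V$ into a unitriangular $V_0$ for which $\bar AV_0$ is lower triangular and invertible. So $\bar A$ has non-zero leading principal minors, and $V_0^{-1}$ is the unitriangular factor of its unique LU factorization. We compute $V_0$ from this factorization in $O(N^{\omega+\eps})$ time~\cite{BH74}. Scaling and sorting the columns of $A_0V_0$ gives $U_0$ and $P_0$, and we invert $U_0$ within the same bound.

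Divide $(0,N]$ into intervals of equal length $\Theta(N^{3/4})$, a power of two. Let $J=(r,r']$ be one of them, let $I=(0,r]$, and let $v=V_0[\cdot,J]\,x[J]$. Then $v$ vanishes after position $r'$, and $v[J]=V_0[J,J]\,x[J]$ takes $O(N^{3/2})$ time. Since $\bar AV_0$ is lower triangular, $(\bar Av)[I]=0$. Hence
\[
v[I]=-\bar A[I,I]^{-1}\,\bar A[I,J]\,v[J].
\]
We preprocess the $O(N^{1/4})$ matrices $\bar A[I,I]$ by Proposition~\ref{prop:solve}, with $s$ a power of two, in $\Ot(N^{9/4})$ total time. Each $v$ then takes $\Ot(N^{3/2})$ time, and $V_0x$ is the sum of these $O(N^{1/4})$ vectors.

We check each solution by one sparse product. If a check or the preprocessing fails, we multiply by the explicit $V_0$.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{thm:main}
Let $\mu$ satisfy~\eqref{eqn:mu}, for example $\mu=4-2\sqrt3$, and let $\eps>0$. Let $\filt$ be a simplex-wise zigzag filtration, and let $m$ denote its current length. After $O(m^{\max(\omega,9/4)+\eps})$ preprocessing, one can maintain the barcode of $\filt$ and an implicit reduced decomposition $R=DV$ for $\filtnz$ in worst-case time
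\begin{itemize}
\item $O(1)$ per outward or inward switch;
\item $O(m^{\mu+\eps})$ per forward or backward switch;
\item $O(m^{1+\mu+\eps})$ per inward or outward expansion or contraction.
\end{itemize}
An apex representative of any bar can be computed in $\Ot(m^{7/4})$ time with high probability. It yields the zigzag representative in $O(\log m+C)$ time, where $C$ is the output size. All of $R$ and $V$ can be written out in $O(m^{1+2\mu+\eps})$ time. Every output is correct and independent of the random choices.
\end{theorem}

\begin{proof}
We use a third handover, with stages of whole operations and weight $\Theta(N^{7/4})$. A successor takes a snapshot of $\filtnz$ and chooses its own $N$. It applies Proposition~\ref{prop:apply} to the sparse matrix $A$ and starts the structure of Theorem~\ref{thm:online}. Each operation is recorded on arrival as a change to $\filtnz$, which each copy translates into its own moves.

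Two stages contain $O(N^{3/4})$ expansions and contractions. So no copy runs out of spare labels, $N=\Theta(m)$ throughout, and the weights of an operation in the two copies agree up to a constant factor. By~\eqref{eqn:mu}, $\max(\omega,9/4)\le7/4+\mu$. The handover therefore adds $O(N^{\mu+\eps})$ per unit of weight, and the total is $\Ot(N^{\mu+2\eps})$ per unit. Proposition~\ref{prop:reduce} gives the update bounds, after renaming $\eps$.

We read the pairs from $P$ by Observation~\ref{obs:block}. They do not depend on the decomposition, so neither reordering a batch nor a handover affects them. After a forward or backward switch, only the pairs of the two transposed cells need to be read. After an expansion or contraction, we read all pairs and rebuild the arrays that match cells with arrows of $\filt$. An outward or inward switch changes only $O(1)$ entries of these arrays.

In~\eqref{eqn:chain}, the list for $Q$ has total size $O(N^{7/4})$. So we obtain $x=Qe_j$ by one pass, and then $V[\cdot,j]=\Pi V_0x$ by Proposition~\ref{prop:apply}, in $\Ot(N^{7/4})$ time. One sparse product gives $R[\cdot,j]$, and Theorem~\ref{thm:apex} gives the representative. Finally, Theorem~\ref{thm:batch} writes out all of $V$ in $\Ot(Nk^2N^\eps)$ time, and $R=DV$ takes a further $\Ot(N^2)$.
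\end{proof}

\begin{remark}
The proof applies directly to the boundary matrix of an ordinary filtration of a simplicial complex with $m$ simplices. A transposition takes $O(m^{\mu+\eps})$ time. Inserting or removing a simplex without cofaces, at any position, takes $O(m^{1+\mu+\eps})$ time.
\end{remark}

\begin{remark}\label{rmk:both}
One can run our algorithm and that of~\cite{DHM26} side by side, each with its own queue of updates and retrievals. On every request, give them equal time until one has emptied its queue, and use its answer. After preprocessing, the total time is then within a constant factor of the smaller of the two totals. Columns taken from the two algorithms are compatible, because any column-by-column mixture of two reduced decompositions is again reduced.
\end{remark}

\section{Conclusion}

With the current bounds on matrix multiplication, the worst-case update times compare with those of~\cite{DHM26} as follows:
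\begin{itemize}
\item Forward/backward switch: $O(m^{0.536})$ in place of $O(m)$;
\item Inward/outward switch: $O(1)$, as before;
\item Inward/outward expansion/contraction: $O(m^{1.536})$ in place of $O(m^2)$.
\end{itemize}

We do not prove that these exponents are optimal. Our method cannot go below $1/2$ and $3/2$, since $\omega(1,\mu,\mu)\ge1+\mu$. An ordinary filtration followed by its reversal can be built from $O(m)$ inward expansions, so near-linear expansions would give a near-quadratic algorithm for static persistence. It also remains open whether a single representative can be retrieved within the time of an expansion, and whether $\Ot(m^{7/4})$ retrieval is possible without randomness.

\appendix

\section{Lower bounds for explicit decompositions}\label{sec:explicit}

\begin{proposition}
There are zigzag filtrations of graphs, of arbitrarily large length $m$, with the following property. For every choice of reduced decompositions, a certain forward switch changes $\Omega(m)$ entries of $V$, and a certain inward contraction followed by an inward expansion changes $\Omega(m^2)$ entries. Here the entries are indexed by cells. Both changes can be undone and repeated, so the bounds also hold in the amortized sense.
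\end{proposition}

\begin{proof}
Take two internally disjoint paths $\gamma_1,\gamma_2$ from $x$ to $y$, each with $t\ge2$ edges, and choose edges $\eta_1\in\gamma_1$ and $\eta_2\in\gamma_2$. Add vertices $v_1,\ldots,v_{t+1}$. Let the edge $\tau_i$ join $v_i$ to $x$ for odd $i$, and to $y$ for even $i$.

The filtration inserts $v_{t+1},\ldots,v_1$, then the other vertices, and then the path edges other than $\eta_1,\eta_2$. It next inserts $\eta_1$ and deletes it at once. Finally, it inserts $\tau_1,\ldots,\tau_{t+1}$ and deletes everything. Thus $m=\Theta(t)$, and the base cells of $\filtnz$ form a tree that contains $\gamma_1$.

For $i\ge2$, the edge $\tau_i$ joins $v_i$ to a component of $\filtnz$ whose oldest vertex is $v_{i-1}$. So $R[\cdot,\tau_i]$ has pivot $v_{i-1}$. All vertices older than $v_i$ are still isolated, so this column is supported on $v_{i-1}$ and $v_i$. Hence $V[\cdot,\tau_i]$ is supported exactly on the tree path between these two vertices, which contains $\gamma_1$.

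Now contract the two arrows of $\eta_1$ and expand with $\eta_2$ in the same place. By the same argument, these $t$ columns then contain $\gamma_2$ and avoid $\gamma_1$. So $\Omega(t^2)$ entries change.

Alternatively, switch $\tau_2$ and $\tau_3$. Then $\tau_3$ is paired with $v_1$, and $V[\cdot,\tau_3]$ is supported on $\tau_1$ and $\tau_3$. So $\Omega(t)$ entries change.
\end{proof}

\section{Generalization to arbitrary field coefficients}\label{sec:fields}

The identities in this paper hold over any field, and so do the bounds quoted after~\eqref{eqn:mu}. We used finiteness only to charge constant time for an arithmetic operation or a zero test. Over an infinite field, the scalars in Proposition~\ref{prop:solve} are drawn from any set of $N^{O(1)}$ non-zero elements that is large enough, and no extension is needed. Theorem~\ref{thm:main} therefore holds over every fixed field when field operations have unit cost.

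\end{document}
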